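\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{cor}{Corollary}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Convex cylinders and conullity two]{Convex cylinders and the gluing
problem\\ for manifolds with conullity at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be complete, of finite volume and of conullity at most two. We
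prove that the cylinders of every maximal extension of its nullity
foliation are locally convex. We deduce that the Florit--Ziller
characterization of geometric graph manifolds only needs its hypothesis
off a set of zero $(n-1)$-dimensional measure, and we characterize
countable gluings as well. We also disprove the two conjectures that
Florit and Ziller made on this problem.
\end{abstract}
\maketitle

A smooth connected Riemannian manifold $M^n$, $n\ge3$, is called
\emph{CN2} if the nullity space $\{X: R(X,\cdot)=0\}$ of its curvature
tensor has dimension at least $k:=n-2$ at each point. Such metrics occur
on Gromov's graph manifolds \cite{Gr}, among semi-symmetric spaces
\cite{Sz}, and in the study of 3-manifolds with many flat planes
\cite{SW,BS}. The basic model is a \emph{twisted cylinder}
$(L\times\R^k)/G$, where $L$ is a possibly incomplete surface and
$G\subset\Iso(L)\times\Iso(\R^k)$ acts freely and properly
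discontinuously. A \emph{geometric graph manifold} is obtained by gluing a
locally finite family of twisted cylinders along disjoint compact totally
geodesic hypersurfaces consisting of flat points.

Let $M^n$ be a complete CN2 manifold of finite volume, and $V$ its set of
nonflat points. An \emph{extension} of $V$ is an open set $W\supset V$ with
a parallel distribution $\Gamma$ of rank $k$ which has complete flat leaves
and equals the nullity on $V$. Florit and Ziller proved that $V$ is an
extension of itself, and that each component of an extension is a twisted
cylinder with $\Gamma$ tangent to $\R^k$
\cite[Theorem A and Proposition 2.1]{FZ1}. We will use these two facts
freely. By Zorn's lemma, each extension lies in a maximal one.

The difficulty is to see how the cylinders fit together. The main theorem
on this problem, \cite[Theorem B]{FZ1}, states that $M^n$ is a geometric
graph manifold exactly when some extension is \emph{full}, that is, dense
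and locally with finitely many components. To our knowledge it has not
been improved; the later papers \cite{Br,GG,VH} concern the nonflat part,
and \cite{FZ2} applies the theorem as it stands. Its proof relies on local
finiteness throughout, and the closing remark of \cite{FZ1} singles out
concave boundary points as an obstacle to going further. Our first result
rules these out, assuming neither density nor local finiteness.

\begin{main}\label{A}
Let $M^n$ be a complete CN2 manifold of finite volume and $W$ any maximal
extension of $V$. If $B$ is a sufficiently small ball about a point of
$M^n$, then every component of $W\cap B$ is convex.
\end{main}

Call $p\in M^n$ \emph{residual} for $W$ if, for some open neighborhood $U$
of $p$, no single component of $W\cap U$ has $p$ in its closure. A full
extension has no residual points. Our main result allows them to form any
set of $\sigma$-finite Hausdorff measure $\Hm$, and puts no condition on
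the number of components.

\begin{main}\label{B}
For a complete CN2 manifold $M^n$ of finite volume, the following are
equivalent:
\begin{itemize}
\item[$(a)$] $V$ has an extension whose residual set has $\sigma$-finite
$\Hm$ measure;
\item[$(b)$] $V$ has an extension whose complement is a disjoint union of
countably many complete flat totally geodesic hypersurfaces.
\end{itemize}
In fact, $(b)$ holds for every maximal extension containing one as in
$(a)$. Its isolated hypersurfaces are compact and their union is dense in
its complement. If $M^n$ is compact, then all the hypersurfaces are
compact.
\end{main}

Here hypersurfaces are connected and injectively immersed. The theorem
covers, for instance, the accumulating tori of
\cite[Examples 3 and 4]{FZ1}. Say that $W$ is \emph{full at} $p$ if
$p\in\overline W$ and $p$ has arbitrarily small neighborhoods $U$ for which
$W\cap U$ has finitely many components. The following contains
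\cite[Theorem B]{FZ1}, which our proofs do not use.

\begin{cor}\label{c1}
A complete CN2 manifold of finite volume is a geometric graph manifold if
and only if some extension of $V$ is full at $\Hm$-almost every point.
\end{cor}

\begin{cor}\label{c2}
A compact CN2 manifold whose scalar curvature does not change sign is a
geometric graph manifold if and only if it satisfies $(a)$.
\end{cor}

Florit and Ziller expected that no such regularity assumption would be
needed. Their Conjecture 2 asserts that every compact CN2 manifold with
nonnegative or nonpositive scalar curvature is a geometric graph manifold.
Their Conjecture 1 asserts that, in finite volume, the complement of a
dense maximal extension is always a disjoint union of compact flat totally
geodesic hypersurfaces. Both are false.

\begin{main}\label{C}
For each $n\ge3$ there are compact CN2 manifolds of dimension $n$ with
nonnegative curvature, and others with nonpositive curvature, that are not
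geometric graph manifolds. Moreover, every closed orientable 3-manifold
has a CN2 metric.
\end{main}

\begin{main}\label{D}
For each $n\ge3$ there is a complete CN2 manifold $M^n$ of finite volume in
which $V$ is dense, but no extension of $V$ has as complement a disjoint
union of complete totally geodesic hypersurfaces.
\end{main}

Closed hyperbolic 3-manifolds are not graph manifolds even topologically.
So a manifold with a complete CN2 metric of finite volume need not have a
geometric graph manifold metric, which answers the last question in the
introduction of \cite{FZ1}. The manifold in Theorem \ref{D} is not
compact, and we leave the following open.

\begin{question}
Does Conjecture 1 of \cite{FZ1} hold for compact manifolds?
\end{question}

Section \ref{ex} contains the examples that prove Theorems \ref{C} and
\ref{D}, and is independent of the rest. In Section \ref{est} we show that
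the acceleration of nearly parallel leaves is quadratic in their slope.
This yields a maximum principle, which gives Theorem \ref{A} in Section
\ref{conv}, and Theorem \ref{B} and its corollaries in Section \ref{glue}.

\section{Examples}\label{ex}

\subsection*{1. Smoothed cone manifolds: proof of Theorem \ref{C}}
The ingredients here are classical, and only their use for this problem
seems to be new. Consider the disjoint lines in $\R^3$
$$
\R\times\{2i\}\times\{2j+1\},\quad \{2i+1\}\times\R\times\{2j\},\quad
\{2i\}\times\{2j+1\}\times\R,\qquad i,j\in\Z,
$$
which we call axes. The quotient of $\R^3$ by the group generated by the
half turns about them is $\Sph^3$, with a Euclidean cone metric of angle
$\pi$ along the Borromean rings \cite[Chapter 13]{Th}. Every closed
orientable 3-manifold $M$ is a covering of $\Sph^3$ branched over these
rings \cite{HLM}, and so inherits a Euclidean cone metric.

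We smooth it in the usual way; compare \cite{GT,BP}. For small $r$, each
component of the preimage of the $r$-neighborhood of the rings is the
quotient of $D\times\R$ by a screw motion, where $D$ is the disc of radius
$r$ in a cone of angle $2\pi c$. If $c\ne1$, replace $D$ by the disc
$\rho<\rho_0$ with metric $d\rho^2+f(\rho)^2d\theta^2$. Here $f$ is smooth
and odd, $f'(0)=1$, $f''/f$ has the sign of $c-1$ on $[0,\rho_0)$, $f'=c$
on $[\rho_0,\infty)$, and, after rescaling, $f(\rho_0)=cr$. The screw
motion is still an isometry, so we get a smooth CN2 metric on $M$.

For $\Sph^3$ itself $c=1/2$ in every tube, and the curvature is
nonnegative. For the 3-fold cyclic covering branched over all three rings
$c=3/2$, and the curvature is nonpositive. In both cases $V$ is the union
of all the open tubes, and the universal cover of $M\setminus V$ covers
the complement in $\R^3$ of the open tubes about the axes. A complete
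totally geodesic surface in $M\setminus V$ would thus develop onto a plane
missing all the axes, and there is no such plane. So if $M$ were a
geometric graph manifold, it would be a single twisted cylinder. Then
$\Gamma$ would develop to a constant direction parallel to all the axes,
which is absurd. The same argument applies to the product with a flat
torus $T^{n-3}$. \qed

\subsection*{2. A dense packing of tubes: proof of Theorem \ref{D}}
We construct a flat 3-manifold with a family of disjoint closed tubes that
is dense in an open set. The tubes are added one at a time. To leave room
for the next one, we keep enough lines that escape from the part already
built, and close up one of them farther out.

A \emph{block} of width $w$ is $[0,1]\times(\R/w\Z)\times(\R/\Z)$, with
coordinates $(x,y,z)$, \emph{entrance} $\{x=0\}$ and \emph{exit}
$\{x=1\}$. A \emph{gate} is a subset (open arc)$\times\R/\Z$ of one of
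these tori. We glue exit gates to entrance gates by translations, always
using gates with disjoint closures. The open blocks and the gates form a
flat manifold, and forgetting $z$ defines a flat circle bundle $\pi$ over a
flat surface. Our lines have direction $(1,\theta,s)$ and are parametrized
by $x$. We call $\theta$ the slope, and call a line \emph{simple} if it
visits each block at most once.

At stage $m$ we will have a connected union $X_m$ of finitely many blocks
and an open set $\Theta_m\subset\Theta_{m-1}$. One entrance and one exit,
both without gates, are the \emph{ends} of $X_m$. A \emph{ray} is a simple
segment from one end to the other with slope in $\Theta_m$; this is an
open condition, and depends only on the projection under $\pi$. We will
also have simple closed geodesics $\beta_1,\dots,\beta_m$, with slopes
$\theta_j\in\Theta_{j-1}\setminus\overline{\Theta_j}$, and embedded tubes
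$$
B_j=\beta_j+\{(0,y,z):|y|+|z|\le\rho_j\},\qquad
N_j=\beta_j+\{(0,y,z):|y|+|z|\le\eta_j\},
$$
with $2\rho_j<\eta_j$ and the $B_j$ disjoint. We require:
\begin{itemize}
\item[(I)] There are finitely many pairs $(E,\sigma)$, with $E$ compact in
the interior of $X_m$ and $\sigma:\R\to\R$ affine, such that the sets $E$
cover $\bigcup N_j\setminus\bigcup B_j^\circ$ and each $p\in E$ has a
\emph{good} slope $\theta$. This means that, for all
$(p',\theta')\in E\times\R$ near $(p,\theta)$, the line through $p'$ with
direction $(1,\theta',\sigma(\theta'))$ is a ray missing
$\bigcup B_j^\circ$.
\item[(II)] If $p\notin N_j$ lies on a ray of slope $\theta$, the set of
$s\in[0,1]$ for which the ray through $p$ with direction $(1,\theta,s)$
meets $B_j$ has measure less than $2^{-j}$.
\end{itemize}
We start with one block $X_0$ of width one, no tubes, and
$\Theta_0=(-1,1)$.

\smallskip
\emph{Step 1: finding a ray.}
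A \emph{target} is a nonempty open set $O$ that misses all the $B_i$ and
has $\pi(O)\subset\pi(B_j^\circ)$ for some $j$. We claim that some ray
$\gamma$ meets $O$ and misses all the $B_i$. If $O$ meets some $N_i$, then
one of the sets $E$ has an interior point in $O$. The ray given by (I) at
this point misses the $B_i^\circ$, and so do its small translates. Hence
it misses the $B_i$. Otherwise take any $p\in O$. Its fiber meets
$\partial B_j$, so $p$ lies on a ray by (I), and (II) provides $\gamma$.

For $m=0$ let $\gamma$ be any ray. After a perturbation, the direction
$(1,\theta_*,s_*)$ of $\gamma$ satisfies $s_*\neq\sigma(\theta_*)$ for all
$\sigma$ in (I).

\smallskip
\emph{Step 2: closing it.}
Take two new blocks of width $2^{-m}$, each crossed by a segment with the
direction of $\gamma$. Join the three segments cyclically, through gates
of half-width $\omega$ centered at their endpoints, to a simple closed
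geodesic $\beta=\beta_{m+1}$. Let $Y$ be the union of the six tori
involved, minus the closures of these gates. A \emph{chord} is a simple
segment with slope in $\Theta_m$ and endpoints in $Y$.

Put $\sigma^\pm(\theta)=s_*\pm(\theta-\theta_*)$. Fix $d>0$, less than a
quarter of every width, such that the translates of $\gamma$ by $(0,y,z)$
with $|y|+|z|\le d$ are rays missing the $B_i$. For small $\omega$ we have:
\begin{itemize}
\item[(i)] For each $(E,\sigma)$, each $p\in E$ has a good slope whose ray
is a chord.
\item[(ii)] For each sign, each $p\in\beta$ lies on a chord with direction
$(1,\theta,\sigma^\pm(\theta))$ whose displacement $(0,y,z)$ from $\beta$
satisfies $|y|+|z|<d$ throughout.
\end{itemize}
For (i), vary the good slope so that the ray does not end on the fibers of
the endpoints of $\gamma$, and use the compactness of $E$. For (ii), fix a
small $\tau>0$, and take $\omega<\tau/2$ and
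$\theta-\theta_*\in(\tau,2\tau)$. At $x$-distance at least $1/2$ from $p$
the line has displacement $|y|>\omega$. It therefore passes through at
most one of the three new gates, and for generic $\theta$ it is a chord.

\smallskip
\emph{Step 3: the new tube and the new ends.}
Let $Y'\subset Y$ be an open dense union of fibers such that $\pi(Y')$ has
length less than $2^{-m}$. The endpoints of a chord move with its slope,
so we can take the chords in (i) and (ii) to end in $Y'$ and to have
$\theta\ne\theta_*$. By compactness (ii) then holds, in this form, for all
$p$ in a thin tube $N_{m+1}$ about $\beta$.

For $p\in E\setminus N_{m+1}^\circ$ we can also make the chord in (i) miss
$\beta$. Indeed, as $\theta$ varies these chords sweep out a piece of a
plane transversal to $\beta$, so only countably many of them meet $\beta$.
All these conditions are open. By compactness, we can choose finitely many
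gates with disjoint closures in $Y'$, and an open set
$\Theta_{m+1}\subset\Theta_m$ with $\theta_*\notin\overline{\Theta_{m+1}}$,
so that all our chords can be taken to end in these gates and to have
slope in $\Theta_{m+1}$. If $\rho=\rho_{m+1}$ is small, those for
$p\in E\setminus N_{m+1}^\circ$ can be taken to miss $B_{m+1}$ as well.

Add two more blocks of width $2^{-m}$. Glue the exit gates just chosen to
the entrance of the first, and the entrance gates to the exit of the
second. Their two remaining tori are the ends of $X_{m+1}$, and our chords
extend to rays. Let $E^\pm\subset N_{m+1}$ be the set where the
displacement from $\beta$ has $|z\mp y|\ge\rho$. Now
$|y|+|z|=\max_\pm|z\mp y|$, and $z\mp y$ is constant along lines with
direction $(1,\theta,\sigma^\pm(\theta))$. Hence the pairs
$(E\setminus N_{m+1}^\circ,\sigma)$ and $(E^\pm,\sigma^\pm)$ satisfy (I).

For small $\rho$, property (II) holds for $j=m+1$ at this and at all later
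stages. Indeed, any such ray is simple and has slope bounded away from
$\theta_*$. So the part of $B_{m+1}$ above its projection is covered by a
bounded number of pieces of diameter $O(\rho)$. A ray through
$p\notin N_{m+1}$ with $s\in[0,1]$ can only hit pieces whose $x$-distance
$\xi$ from $p$ is bounded below. Hitting a given piece prescribes $s\xi$
modulo $1$ up to $O(\rho)$, which confines $s$ to a set of measure
$O(\rho)$. The constants depend only on data chosen before $\rho$. This
completes the induction.

\smallskip
\emph{Step 4: the metric.}
Fix a countable basis for each open block when it is created. Schedule the
basic sets so that each is considered at infinitely many stages, and use
it in Step 1 whenever it is a target; otherwise use any target. Then
$\bigcup B_j$ is dense in $\pi^{-1}(U)$, where $U=\bigcup\pi(B_j^\circ)$.

Enlarge every gate slightly, and let $\pi:M\to(\Sigma,g_0)$ be the
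resulting bundle over a flat surface of finite area. Due to the
enlargement, $F=\overline U$ meets the base of each block in a relatively
compact set. There is a smooth $\psi_0\ge0$ on $\Sigma$ with
$|d\psi_0|\le2$ which vanishes on $\pi(X_0)$, equals $m$ on the blocks of
Step 2, and goes from $m$ to $m+1$ across those of Step 3. It is proper on
$F$, so it agrees near $F$ with a smooth proper function $\psi$ on
$\Sigma$. Let $g_1=\frac14d\psi^2+\lambda g_0$, with the function
$\lambda>0$ so small that $g_1$ has finite area. Choose a neighborhood
$F'$ of $F$ on which $\psi=\psi_0$ and such that $F'\setminus F$ has
finite area for $g_0+g_1$. If $\chi$ is a cutoff function supported in
$F'$ with $\chi|_F=1$, then $g=\chi g_0+(1-\chi)g_1$ has finite area. It
is complete because $g\ge\frac14d\psi^2$. Give $M$ the metric $g+dz^2$.

Fill the interior of the set of flat points of $(\Sigma\setminus F,g)$
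densely with countably many disjoint closed Euclidean squares. Their
preimages and the $B_j$ are disjoint products of a parallelogram and a
circle. Multiply the metric of the $i$-th parallelogram by $e^{\e_if_i}$,
where $f_i=e^{-1/P_i}$ and $P_i$ is the product of the distances to the
lines of its four sides. If $\e_i>0$ tends to zero fast enough, these
changes converge in $C^\infty$ to a complete CN2 metric of finite volume.
The function $\Delta f_i$ is analytic in the open parallelogram and
positive near each open side. Hence $V$ is dense, and contains all points
of $B_1^\circ$ near an open face of $B_1$.

Let $W$ be an extension of $V$. A point on an open face of $B_1$ is a
limit of points of the $B_j$ with $j>1$, whose slopes lie in $\Theta_1$ and
so stay away from $\theta_1$. Since $\Gamma$ is continuous, the point is
not in $W$. A complete totally geodesic surface through it that misses $V$
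must be tangent to the face, and so contains the face. Adjacent faces meet
transversally, and thus $M\setminus W$ is not a disjoint union of such
surfaces. The same argument applies to $M\times T^{n-3}$. \qed

\section{An estimate in Fermi coordinates}\label{est}

From now on $M^n$ is a complete CN2 manifold of finite volume, $W$ is a
maximal extension, and $Z=M^n\setminus W$. We assume $Z\neq\emptyset$, as
otherwise there is nothing to prove. Recall that a complete flat manifold
of finite volume is compact.

\begin{lem}\label{bounded}
Every leaf of $\Gamma$ is a bounded subset of $M^n$.
\end{lem}
\begin{proof}
Write the leaf as the image of $\{p\}\times\R^k$ in a component
$(L\times\R^k)/G$ of $W$. The closure of the projection of $G$ in
$\Iso(L)$ acts properly on $L$. Its orbit $O$ through $p$ is homogeneous,
hence complete, and has an invariant tubular neighborhood. If $\dim O=2$,
then $L$ is complete and $Z=\emptyset$. So $(O\times\R^k)/G$ is a connected
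complete flat manifold containing the leaf. Its volume is proportional to
that of its tubular neighborhood, so it is compact.
\end{proof}

Let $N$ be either $\R^k$ or a strip $I\times\R^k$, and let
$\iota:N\to M^n$ be a totally geodesic isometric immersion with bounded
image and with a parallel orthonormal normal frame. In the two cases we
define Fermi coordinates by
$$
\Phi(x,y,t)=\exp_{\iota(t)}(x\nu_1+y\nu_2),\qquad
\Phi(x,y,t)=\exp_{\iota(x,t)}(y\nu_1).
$$
Put $u=(x,y)$, and let $r=|u|$ or $r=|y|$, respectively. Near each point
of $N$ the map $\Phi$ is determined by a frame in a compact subset of the
frame bundle. So on some region $r<r_0$ the pulled back metric is
uniformly close to the Euclidean one, and each of its derivatives is
bounded. We work in this region, and keep the names $V,W,Z,\Gamma$ for the
pullbacks.

The \emph{vertical} space is $\ker du$, and the \emph{slope} of a
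$k$-plane $P$ is now the norm of $du|_P$, which is at most $2$. The
\emph{normal segment} of a point is the coordinate segment joining it
orthogonally to $N$, without its foot on $N$.

\begin{lem}\label{hess}
Let $0<\f\le2$ and $\|X\|=|du(X)|+\f|X|$. Suppose that each point of $V$
near the normal segment of $q$ lies within coordinate distance $m\f$ of a
point of $W$ where $\Gamma$ has slope at most $\f$. Then at $q$
$$
|\Hess u(X,Y)|\le C\,r\,\|X\|\,\|Y\|,
$$
where $C$ depends only on $m$ and $\iota$.
\end{lem}
\begin{proof}
Let $Q$ be the covariant tensor $R$ or $\nabla R$. We first show that along
the normal segment
\begin{equation}\label{Q}
|Q(X_1,\dots,X_j)|\le C\,\|X_1\|\cdots\|X_j\|.
\end{equation}
Since $Q=0$ off $\overline V$, it suffices to do so at points $z\in V$
near the segment. Take $z'\in W$ as in the hypothesis, and let $P$ be the
parallel translate of $\Gamma(z')$ along the coordinate segment to $z$.
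The metric is a local product on $W$, so at $z'$ all covariant derivatives
of $R$ vanish as soon as one argument lies in $\Gamma$. Integrating five
times, the contraction of $Q(z)$ with a unit vector of $P$ is $O(\f^5)$.
Also, $P$ has slope $O(\f)$, so the component of any $X$ orthogonal to $P$
has length $O(\|X\|)$. Since $j\le5$ and $\f|X|\le\|X\|$, \eqref{Q}
follows.

Write the geodesic with initial vector $X$ as $(\zeta(s),\eta(s))$, where
$\zeta$ are the coordinates on $N$ and $\eta$ the normal ones. Set
$f(\rho,s)=(\zeta(s),\rho\,\eta(s))$, $\xi=\partial_\rho f$,
$J=\partial_sf$ and $A=\nabla_sJ$. We use dots for $d/ds$ and primes for
$\nabla_\rho$, and evaluate at $s=0$. Then $|\xi|=r$ and
$\|J\|\le C\|X\|$. The Jacobi equation, \eqref{Q} and
$J'(0)=\sum\dot\eta_i\nu_i$ give $|J'|\le C\|X\|$. Differentiating the
Jacobi equation in $s$, we find that $-A''-R(A,\xi)\xi$ equals
$$
(\nabla_JR)(J,\xi)\xi+(\nabla_\xi R)(J,\xi)J+R(J',\xi)J+3R(J,\xi)J'
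+R(J,J')\xi,
$$
which is $O(r\|X\|^2)$ by \eqref{Q}. Furthermore,
$$
A(0)=\ddot\zeta,\qquad A'(0)=\textstyle\sum\ddot\eta_i\nu_i+R(\xi,J)J,
\qquad A(1)=0.
$$
Integrating in a parallel frame gives
$$
0=\ddot\zeta+\textstyle\sum\ddot\eta_i\nu_i
+O\big(r^2(|\ddot\zeta|+|\ddot\eta|)\big)+O(r\|X\|^2).
$$
The first two terms are orthogonal and $r_0$ is small, so
$|\Hess u(X,X)|=|\ddot u|\le Cr\|X\|^2$. Now polarize.
\end{proof}

The next lemma is where the maximality of $W$ enters.

\begin{lem}\label{absorb}
$(a)$ Suppose the normal segment of $(u,t_0)$ lies in $W$, and that along
it $\Gamma$ is the parallel translate of the vertical space at its foot.
Then $\{u\}\times\R^k$ is a leaf of $\Gamma$.

$(b)$ Let $U\times\R^k$ be open and contain the normal segments of its
points, and let $\Gamma$ be vertical on $W\cap(U\times\R^k)$. Suppose that
$W$ is dense, or that on $U\times\R^k$ the image under $d\Phi$ of the
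vertical space depends only on the image point. Then
$U\times\R^k\subset W$.
\end{lem}
\begin{proof}
$(a)$ The segment is orthogonal to $\Gamma$. Its translates along $\Gamma$
sweep out a flat totally geodesic strip in $W$, whose edge is the vertical
flat through the foot. Their initial vectors are parallel along the edge,
so they are the normal segments of the points $(u,t)$.

$(b)$ On $U\times\R^k$ each field $\partial_{t_i}$ lies in the nullity of
$R$. Along a normal segment it is a Jacobi field with zero initial
derivative, so $\nabla_\rho\partial_{t_i}=0$. Defining $f$ as above from
an arbitrary curve, we get
$\nabla_\rho\nabla_s\partial_{t_i}=R(\xi,J)\partial_{t_i}=0$, while
$\nabla_s\partial_{t_i}=0$ at $\rho=0$. Hence $\partial_{t_i}$ is
parallel. If $W$ is dense, the second alternative holds by continuity. So
the vertical spaces extend $\Gamma$ to a parallel distribution with
complete flat leaves on $W\cup\Phi(U\times\R^k)$, and this set must be
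$W$.
\end{proof}

\section{The structure of maximal extensions}\label{conv}

Here we prove Theorem \ref{A}. We begin, as in \cite[Section 4]{FZ1}, by
moving a geodesic until it touches $Z$. The new point is that a leaf of
nearly maximal slope would then be trapped.

Let $B$ be a strongly convex ball whose diameter is less than the
injectivity radius at each of its points. Take a path $c$ in $W\cap B$
starting at $q$. We must show that the geodesic from $q$ to $c(s)$ lies in
$W$ for all $s$. Let $v_s$ be the component in $\Gamma(q)^\perp$ of its
initial vector, and consider the open star-shaped set
$$
O=\{v\in\Gamma(q)^\perp:\exp_q([0,1]v)\subset W\}.
$$
The components of $W$ are covered by products. So for $t\in\Gamma(q)$ we
have $\exp_q([0,1](v+t))\subset W$ if and only if $v\in O$.

Suppose $s_0$ is the first parameter with $v=v_{s_0}\notin O$, and let
$\tau$ be the least positive number with $\tau v\notin O$. Since
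$c(s_0)\in W$, we have $\tau<1$. Thus for $s<s_0$ close to $s_0$ the
vector $v_s$ is not a multiple of $v$, and $O$ contains an open half-disc
centered at $\tau v$ and bounded by $\R v$. For small $|x|$ the map
$$
\iota(x,t)=\exp_q(\tau v+xv/|v|+t)
$$
is a limit of flat totally geodesic strips in $W$. Hence it is a totally
geodesic isometric immersion, with bounded image by Lemma \ref{bounded}.
The point $p=\iota(0,0)$ lies in $Z$, while $\iota(x,\cdot)$ is a leaf for
$x<0$. Since $\exp_q$ is regular at $\tau v$, one side of $\iota$ near $p$
lies in $W$. There $\Gamma$ is the radial parallel translate of
$\Gamma(q)$, so it extends smoothly to the strip as the vertical space.

Use Fermi coordinates in which this side is $y<0$. Choose $a>0$ small,
then $\lambda>0$ small, and let $\mathcal R=[-a,2a]\times
[-4\lambda a,4\lambda a]$. By Lemma \ref{absorb}$(a)$,
\begin{equation}\label{floor}
\{u\}\times\R^k\text{ is a leaf if $u\in\mathcal R$ and either $y<0$ or
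$x=-a$.}
\end{equation}
Set
$$
h(u)=y+\lambda(x-a-|u|^2),\qquad \Omega=\{u\in\mathcal R^\circ:h(u)<0\}.
$$
Then $\Omega$ is a neighborhood of $0$ of diameter less than $4a$, and
$|dh|\le2$. Every point of $\partial\mathcal R$ with $h<0$ is as in
\eqref{floor}. Since $\partial_yh>0$, the normal segments of points of
$\Omega\times\R^k$ lie over $\Omega$ or over the part $y<0$ of
$\mathcal R^\circ$.

Call a complete unit speed geodesic of $M^n$ \emph{admissible} if it is
tangent to $\Gamma$ at each of its points in $W$. Let $\f$ be the supremum
of $|du(X)|$ over all vectors $X$ at points of $\Omega\times\R^k$ that are
tangent to admissible geodesics. In particular $\Gamma$ has slope at most
$\f$ there. We claim that $\f=0$.

If not, take such an $X$ with $|du(X)|\ge3\f/4$, with its sign chosen so
that $dh(X)\le0$, and follow its geodesic. While $u\in\Omega$, Lemma
\ref{hess} gives $|\ddot u|\le C\lambda a\f^2$, with $C$ independent of
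$a$ and $\lambda$. So up to time $8a/\f$ the velocity $\dot u$ changes by
at most $8C\lambda a^2\f\le\f/4$. Its component along $\dot u(0)$ remains
at least $\f/2$, and therefore $u$ reaches $\partial\Omega$ within this
time. Until then
$$
\frac{d^2}{ds^2}h(u)=-2\lambda|\dot u|^2+dh(\ddot u)
\le-\lambda\f^2/2+2C\lambda a\f^2<0.
$$
Thus $h$ decreases, and $u$ reaches $\partial\Omega$ at a point as in
\eqref{floor}, with $\dot u\ne0$. This contradicts admissibility and
proves the claim.

So $\Gamma$ is vertical on $W\cap(\Omega\times\R^k)$, and all vertical
geodesics in $\Omega\times\R^k$ are admissible. If two points of
$\Omega\times\R^k$ have the same image, the vertical geodesics through one
are then vertical at the other, again because $\f=0$. Lemma
\ref{absorb}$(b)$ gives $p\in W$, a contradiction. \qed

\section{Gluing along flat hypersurfaces}\label{glue}

In this section $W$ is maximal and dense. We first show that two cylinders
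which share a piece of a hypersurface are glued along a compact one, and
then that such contacts abound under the hypothesis of Theorem \ref{B}. We
will use the standard fact that, if $A\subset B$ is open and convex, a
geodesic in $B$ from a point of $A$ to a point of $\overline A$ lies in
$A$, except perhaps for its endpoint.

A unit vector $\nu$ at $p\in Z$ is a \emph{face vector} if, near the
origin, $\exp_p$ maps $\nu^\perp$ to a totally geodesic hypersurface
contained in $Z$, and the half-space $\langle\cdot,\nu\rangle>0$ into $W$.
The hypersurface is flat, since $R=0$ on $Z$. These hypersurfaces, with
their unit normals, make the set $\F$ of face vectors a flat
$(n-1)$-manifold. Radial parallel translation from an interior point of a
small half-ball extends $\Gamma$ smoothly to its flat face. The extension
is tangent to the face because leaves do not meet $Z$. So $\F$ carries a
parallel hyperplane distribution.

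\begin{lem}\label{faces}
Each component of $\F$ is isometric to $(I\times\R^k)/G$, where $I$ is an
open interval and $\R^k$ is tangent to the hyperplane distribution. Either
the component is compact, or $G$ contains a lattice of translations of
$\R^k$.
\end{lem}
\begin{proof}
Let $\nu$ be a face vector at $p$, and $D$ a small totally geodesic
half-disc centered at $p$ and orthogonal to $\Gamma$. Translating $D$
along $\Gamma$ gives a local isometry $D\times\R^k\to M^n$. It maps the
interior into $W$. It maps the flat boundary into $Z$, since a leaf
through one of its points would contain a point of $D\cap Z$. So the inner
normals of this boundary are face vectors, and the leaves in $\F$ are
complete.

In the universal cover of the component, the translates of a maximal
geodesic orthogonal to the leaves therefore form an open set
$I\times\R^k$, embedded because it develops injectively into $\R^{n-1}$.
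Two such sets are equal or disjoint, which gives the first claim.

For $z\in D^\circ$ close to $p$ and any $t$, the shortest path in $M^n$
from the image of $(z,t)$ to $Z$ is unique, and is the normal geodesic to
the boundary, as one sees by lifting paths to $D\times\R^k$. Hence, for a
short interval $J\subset I$, the image of $J\times\R^k$ in $\F$ has an
embedded collar of uniform width in $M^n$. So this image has finite
volume.

If the projection of $G$ to $\Iso(I)$ is not discrete, then $I=\R$ and the
image is the whole component, which is thus compact. Otherwise let $G_0$
be the kernel of the projection. For short $J$ the map
$(J\times\R^k)/G_0\to\F$ is at most two-to-one. So $\R^k/G_0$ is compact,
and $G_0$ contains a lattice by Bieberbach's theorem.
\end{proof}

We call $p\in Z$ a \emph{wall point} if it has two opposite face vectors
$\pm\nu$.

\begin{prop}\label{wall}
If $p$ is a wall point, then $\exp_p(\nu^\perp)$ is a compact embedded flat
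totally geodesic hypersurface consisting of wall points.
\end{prop}
\begin{proof}
The universal covers of the components of $\F$ through $\pm\nu$ develop
onto open sets $S^\pm\subset\nu^\perp$ of the form $I^\pm\times\R^k$, which
are immersed in $M^n$ by $\exp_p$. Their hyperplane directions differ, for
otherwise Lemma \ref{absorb} would give $p\in W$.

It suffices to prove $S^\pm=\nu^\perp$. Then $H=\exp_p(\nu^\perp)$ is a
component of the embedded hypersurface of wall points, and both components
of $\F$ cover it with degree at most two. By Lemma \ref{faces}, either one
of them is compact, or $\pi_1(H)$ contains lattices of translations of two
different hyperplanes. In both cases $H$ is compact.

So suppose that $S^-$, say, has a boundary hyperplane. This hyperplane
meets $S^+$. Choose Euclidean coordinates $(x,t)$ on $\nu^\perp$ in which
it is $\{x=0\}$, with $S^-\subset\{x<0\}$ and the origin in $S^+$. By
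continuity it is immersed in $M^n$ totally geodesically, with a parallel
normal frame given by $\nu_1=\partial_x$ and the limit $\nu_2$ of the
negatives of the face vectors of $S^-$. By Lemma \ref{faces}, the
immersion and the frame are invariant under a lattice $\Lambda\subset\R^k$.
We use the corresponding Fermi coordinates $(u,t)$, which are
$\Lambda$-periodic.

\smallskip
\emph{Step 1: two barriers.}
There are $\e,\alpha>0$ such that:
\begin{itemize}
\item[(1)] For $|u|,|t|<\e$, the set $\{y=0\}$ is totally geodesic and
lies in $Z$, while the points with $y>0$ lie in $W$ and $\Gamma$ has slope
greater than $\e$ there.
\item[(2)] If $|u|<\e$ and $2\alpha x<y<0$, then $\{u\}\times\R^k$ is a
leaf.
\end{itemize}
Property (1) holds because the origin lies in $S^+$. For (2), let $B$ be a
small ball about the origin. The points just below $\{y=0,\ x<0\}\cap B$
belong to one component $A$ of $W\cap B$, which is convex by Theorem
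\ref{A}. It contains a segment $\{(x_0,y,0):2\alpha x_0\le y<0\}$ with
$x_0<0$, and hence the normal segments of these points. On $A$ the
distribution $\Gamma$ is given by radial parallel translation from one
point. So it extends smoothly to $\overline A$, and is vertical at the
origin. Now (2) follows from Lemma \ref{absorb}$(a)$.

Next, if points of $W$ with $y<0$ tend to the origin, then their slopes
tend to zero. To see this, let geodesics $\gamma_i$ in the leaves through
these points converge to $\gamma$. By (1), $y<0$ along $\gamma_i$ near the
origin, so $\gamma$ is tangent to $\{y=0\}$ and locally lies in it. If
$\gamma$ were not vertical, it would cross into $x<0$. Then $\gamma_i$
would enter the region (2) for large $i$ without being vertical, which is
impossible.

\smallskip
\emph{Step 2: the trap.}
The convex cone $K=\{y\le\min(0,\alpha x)\}$ contains no line, so there is
a linear function $h_0$ with $h_0\ge|u|$ on $K$. For small $\delta>0$ put
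$$
h(u)=h_0(u)-|u|^2,\qquad T=\{u\in K:|u|\le1/4,\ h(u)\le\delta\}.
$$
For $|u|\le1/4$ the function $h$ grows at rate at least $1/2$ along the
rays of $K$. So $T$ is star-shaped about $0$, and $|u|\le2\delta$ on $T$.

Fix $\ell$ such that every point of $\R^k$ is within $\ell-1$ of
$\Lambda$. A \emph{plaque} is an intrinsic ball of radius $2\ell$ in a
leaf. If $|u|$ and the slope are small at its center, a plaque is
$C^1$-close to a vertical ball. Its $t$-projection then contains the ball
of radius $\ell$ about the $t$-coordinate of the center. Let $\f$ be the
supremum of the slope of $\Gamma$ over all plaques centered in
$W\cap(T^\circ\times\{|t|<\delta\})$. By Step 1, $\f\to0$ as $\delta\to0$.

We claim that $\f=0$ for small $\delta$. Suppose $\f>0$, and fix $m$. Since
$W$ is dense and the coordinates are periodic, every point with
$\dist(u,T)\le(m+1)\f$ is within $(m+2+2\ell)\f$ of a $\Lambda$-translate
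of one of these plaques. As $T$ is star-shaped, Lemma \ref{hess} gives
\begin{equation}\label{trap}
|\Hess u(X,Y)|\le C_m(\delta+\f)\|X\|\|Y\|\quad\text{if }\dist(u,T)\le m\f.
\end{equation}
Let $c$ be a Lipschitz constant for $h$ on the unit disc. Projecting to
$K$ and then moving along a ray, we find $m_0$, independent of $\delta$,
such that for $|u|\le1/8$
\begin{equation}\label{near}
\dist(u,K)\le4\ell\f\ \text{ and }\ h(u)\le\delta+2c\ell\f
\quad\Longrightarrow\quad\dist(u,T)\le m_0\f.
\end{equation}
We take $m=m_0+4\ell+1$, and then $\delta$ small.

\smallskip
\emph{Step 3: following the steepest leaf.}
Choose a point $z$ on one of the plaques and a unit vector $X\in\Gamma(z)$
with $|du(X)|\ge3\f/4$ and $dh(X)\le0$. Since $\dist(u(z),T)\le2\ell\f$,
the hypotheses of \eqref{near} hold at $z$. Parametrize the leaf by
$\Gamma(z)$, and let $\gamma(s)=\exp_z(sX)$. Let $D\subset\Gamma(z)$ grow
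continuously, first through the closed balls about $0$ of radius up to
$2\ell$, and then through the closed $2\ell$-neighborhoods of $[0,s]X$ for
$s\le s_1:=10(\delta+m_0\f)/\f$. We show that on every such $D$
\begin{equation}\label{boot}
\text{the slope is at most }2\f,\qquad\dist(u,T)\le m\f.
\end{equation}
In particular the leaf stays in our coordinate region over $D$. By
continuity, it is enough to deduce from \eqref{boot} on $D$ that both
inequalities are strict.

The leaf is flat and totally geodesic. So by \eqref{trap}, the
differential of $u|_D$ differs from its value at $z$ by at most
$9C_m(\delta+\f)\f^2(s_1+2\ell)\le\f/4$. Hence on $D$ the slope lies
between $\f/2$ and $5\f/4$, and along $\gamma$ the component of $\dot u$ in
the direction $\dot u(0)$ is at least $\f/2$. Thus
$$
\frac{d^2}{ds^2}h(u)\le-\f^2/2+9cC_m(\delta+\f)\f^2<0,
$$
and $h\le\delta+2c\ell\f$ along $\gamma$. In the second phase of the
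growth, $D$ contains the plaque about each point $\gamma(s)$ reached so
far, and this plaque has a point with $t\in\Lambda$. There the slope is
positive and less than $\e$, so (1), (2) and periodicity force $u\in K$.
Therefore $\dist(u(\gamma(s)),K)\le4\ell\f$. In both phases, \eqref{near}
shows that $\dist(u,T)\le m_0\f$ at the points of $\gamma$ reached so far,
and so $\dist(u,T)\le(m_0+4\ell)\f<m\f$ on $D$. This proves \eqref{boot}.

Along $\gamma|_{[0,s_1]}$ the point $u$ thus stays within $m_0\f$ of $T$.
But it moves by at least $s_1\f/2=5(\delta+m_0\f)>4\delta+2m_0\f$, a
contradiction. Hence $\f=0$.

The plaques are therefore vertical, and their $\Lambda$-translates are
dense in $T^\circ\times\R^k$. By Lemma \ref{absorb}$(b)$,
$T^\circ\times\R^k\subset W$. Together with (1) and (2), this shows that
$-\nu_2$ is a face vector at the origin. So the geodesic $x\mapsto(x,0)$ of
$S^-$ continues in $\F$ past $x=0$, contrary to the definition of $S^-$.
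\end{proof}

We call the hypersurfaces in Proposition \ref{wall} \emph{walls}.

\begin{proof}[Proof of Theorem \ref{B}]
The residual set of an extension lies in its complement, so $(b)$ implies
$(a)$. An extension as in $(a)$ is dense, and enlarging it can only shrink
its residual set. So let $W$ be maximal and satisfy $(a)$.

\smallskip
\emph{The walls are dense in $Z$.}
Let $B$ be a small ball about a point of $Z$, and $A_1,A_2,\dots$ the
components of $W\cap B$. They are convex by Theorem \ref{A}, and there are
at least two, since the only dense open convex subset of $B$ is $B$. Their
boundaries are locally Lipschitz hypersurfaces, and all other points of
$Z\cap B$ are residual. Hence $Z$ has $\sigma$-finite $\Hm$ measure.

The radial projection from $Z\cap B$ to the sphere of directions at a
point $q\in A_1$ is Lipschitz. By Eilenberg's inequality
\cite[2.10.25]{Fe}, almost all fibers of a Lipschitz map from a set of
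finite $\Hm$ measure to $\Sph^{n-1}$ are finite. So, for a set of
directions of positive measure, a geodesic from $q$ to $A_2$ meets $Z$ in
a nonempty countable compact set. Such a set has an isolated point, which
by convexity lies in $\overline{A_i}\cap\overline{A_j}$ with $i\ne j$.
Thus one of the convex sets $\overline{A_i}\cap\overline{A_j}\cap B\subset
Z$ has positive $\Hm$ measure.

A closed convex set is a manifold with possibly empty boundary whose
interior is smooth and totally geodesic \cite[Theorem 1.6]{CG}. Ours lies
in the exponential image of a tangent space of this interior, and is
nowhere dense in $B$, so it has dimension $n-1$. Near one of its interior
points, $A_i$ and $A_j$ fill the two sides by convexity. So $B$ contains a
wall point.

\smallskip
\emph{$Z$ is a countable lamination.}
Let $p\in Z$ be a limit of wall points whose normals converge to $\nu$.
Then $\exp_p|_{\nu^\perp}$ is a totally geodesic isometric immersion into
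$Z$. Such limits cannot cross each other or themselves transversally,
since then the approximating walls would. Hence $Z$ is laminated by
complete flat totally geodesic hypersurfaces, and the isolated ones are
the walls. Each has positive $\Hm$ measure, so there are only countably
many.

\smallskip
\emph{The compact case.}
We use a classical holonomy argument; compare \cite{Ha}. Let $H$ be a
compact hypersurface of the lamination. Passing to a double cover of a
tubular neighborhood, we may assume it is two-sided. Let $\tau$ be a short
normal geodesic. A finite generating set of $\pi_1(H)$ acts by increasing
holonomy maps on the points of $Z\cap\tau$ near $H$. If one of these maps
moves a point, then it or its inverse moves the point towards $H$, and
iteration yields infinitely many points of $\tau$ on the same
hypersurface. This cannot happen for a wall, which is compact. Since the
walls are dense, the holonomy is trivial. So all hypersurfaces of the
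lamination that come close to $H$ are compact graphs over $H$.

If $M^n$ is compact, the closure of any hypersurface $H'$ of the
lamination contains a minimal set. Being transversally countable, this set
has a transversally isolated point, and so it is a single compact
hypersurface $H$. By the above, $H'$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The cylinders of a geometric graph manifold form a full extension.
Conversely, let $W_0$ be full at $\Hm$-almost every point. Such points are
not residual, so Theorem \ref{B} applies to a maximal extension
$W\supset W_0$. If a hypersurface $H$ of the lamination $Z$ is not a wall,
then by Proposition \ref{wall} it has no wall points. So at each $p\in H$
infinitely many disjoint totally geodesic discs in $Z$ accumulate, each
separating a small ball about $p$. As $W_0$ is dense, it is not full at
any point of $H$, although $\Hm(H)>0$. Thus $Z$ is a locally finite union
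of walls.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Only the sufficiency of $(a)$ needs proof. Let $W$ be as in Theorem
\ref{B}, and suppose that walls accumulate on one side of a hypersurface
$H\subset Z$. The sectional curvature has one sign, so on that side the
distance to $H$ is convex or concave near $H$. It is therefore constant on
every nearby compact totally geodesic hypersurface. The Riccati equation
then shows that all equidistants between $H$ and a nearby wall $H'$ are
totally geodesic. Thus the region between them is a flat collar
$H'\times(0,d)$, which $Z$ meets in level sets. It carries a parallel
distribution of rank $k$ tangent to the levels, since $H'$ does.

By compactness, the closures of finitely many such collars contain all but
finitely many hypersurfaces of $Z$. Their boundaries cut the collars into
finitely many flat twisted cylinders, disjoint from $V$. Keeping $\Gamma$
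outside the collars, we obtain an extension whose complement is a finite
union of disjoint compact flat totally geodesic hypersurfaces.
\end{proof}

\end{document}
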